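\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\spn}{\operatorname{sp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\ran}{\operatorname{\overline{ran}}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1\,,\,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
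\numberwithin{equation}{section}

\begin{document}

\title[Proper actions and full crossed products]{Proper actions on imprimitivity bimodules\\ and full crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper action on an imprimitivity bimodule yields a Morita equivalence between a generalized fixed-point algebra and an ideal in a reduced crossed product. We prove that when the fixed-point algebra is $\sigma$-unital, the dense submodule can be changed, without changing this equivalence, so that the construction works for the full crossed product as well. For countably generated submodules the result is unique up to isomorphism. The tensor-product decomposition of an Huef, Raeburn and Williams then holds for full and exotic crossed products, with no saturation hypothesis. This answers a question of Rieffel, and two natural strengthenings of the answer are false. Without countability, the inner product may fail to be positive on every admissible submodule; and every non-amenable group has a saturated proper action which no choice of submodule makes saturated for the full crossed product.
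\end{abstract}

\maketitle

\section{Introduction}

Rieffel's theory of proper actions \cite{rie} attaches to a dynamical system $(A,G,\alpha)$ and a suitable dense subalgebra of $A$ a generalized fixed-point algebra, which is Morita equivalent to an ideal in the reduced crossed product $A\rtimes_rG$. An Huef, Raeburn and Williams extended this to an action $\gamma$ on an imprimitivity bimodule ${}_BX_A$ with a suitable dense submodule $X_0$, and showed that for saturated actions the equivalence factors as a tensor product \cite[Theorems~3.16 and~4.1]{hrw}. Both constructions rest on the $L^1(G,A)$-valued form
\begin{equation}\label{form}
[x,y](s):=\Delta(s)^{-1/2}\ip{x}{\gamma_s(y)}_A,
\end{equation}
which is positive in $A\rtimes_rG$. To induce arbitrary covariant representations one needs it to be positive in the full crossed product $A\rtimes G$, and Rieffel raised the problem of whether the theory has such a version \cite[pp.~145--146]{rie}. Full crossed products are also left aside in \cite{hrw}.

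The reduced theory is now well understood. Building on work of Exel \cite{exel}, Meyer found necessary and sufficient conditions for it to apply \cite{mey}, and Buss and Echterhoff showed that Rieffel's hypotheses reduce to a single integrability condition \cite{be3}. For full crossed products, the best results we know are those of Buss and Echterhoff in \cite{be1,be2}. They solve Rieffel's problem for \emph{weakly proper} actions, where there is a nondegenerate equivariant homomorphism of $C_0(P)$ into $M(B)$ for some proper $G$-space $P$, and positivity is inherited from $C_0(P)\rtimes G=C_0(P)\rtimes_rG$. Proper actions need not be weakly proper, and the general case is recorded as open in \cite[\S1]{be1} and \cite[\S1]{be3}.

The difficulty is visible when $G$ is free on $a,b$ and $X=\ell^2(G)$. The element $f=\frac{15}{4}-a-a^{-1}-b-b^{-1}$ is positive and invertible in $C^*_r(G)$, so it equals $[x,x]$ for a cyclic vector $x$. The action is proper and saturated with respect to the span of the translates of $x$, and yet the trivial representation takes $[x,x]$ to $-\frac14$. (This is an instance of the characterization of amenability by Godement and Valette \cite{val}.) However, the vector $y=x\cdot f^{1/2}$, with the square root taken in $C_r^*(G)$, satisfies $[y,y]=f^2$. This is still integrable, and it is positive in every representation. Our main theorem says that a similar change of submodule can be made in general.

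We fix notation and recall the reduced theory in \S\ref{background}. In \S\ref{full} we prove that if the generalized fixed-point algebra $D$ is $\sigma$-unital, then $\gamma$ is proper with respect to a second submodule $X_1$ which gives the same reduced equivalence and the same $D$, and on which \eqref{form} is positive in $A\rtimes G$ (Theorem~\ref{main}). So $X_1$ completes to a Morita equivalence between an ideal of $A\rtimes G$ and a full generalized fixed-point algebra. When $X_0$ is countably generated, this bimodule depends up to isomorphism only on $X_0$, and it is the completion of $X_0$ whenever that exists; thus it extends the construction in \cite{be1,be2}. In \S\ref{decomp} we prove the decomposition theorem of \cite{hrw} for full and exotic crossed products, without assuming saturation.

The statement one would most like is that \emph{every} saturated proper action gives, for a suitable dense submodule, a Morita equivalence with \emph{all} of $A\rtimes G$. We show in \S\ref{sat} that saturation does pass to the full crossed product under an amenability hypothesis on stabilizers, but that the unrestricted statement holds for a group $G$ if and only if $G$ is amenable (Theorem~\ref{amen}). In the last section we use the representations of $\PSL_2(\R)$ to show that it can fail even for an action on a separable Hilbert space, and that Theorem~\ref{main} is false if countability is dropped.

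\section{Background on proper actions}\label{background}

Throughout, $G$ is a locally compact group and $(X,\gamma)$ is a Morita equivalence between $(B,G,\beta)$ on the left and $(A,G,\alpha)$ on the right. We identify $M(B)$ with $\cL(X_A)$. The sides are reversed in \cite{hrw}, and one translates by passing to the dual bimodule. Inner products on Hilbert spaces are linear in the second variable. The material in this section is essentially contained in \cite{rie,hrw,mey,be3}.

Let $\cA$ be the Banach $*$-algebra of $f\in L^1(G,A)$ for which
\[
\|f\|_{\cA}:=\int_G\|f(s)\|\max\{\Delta(s)^{1/2},\Delta(s)^{-1/2}\}\,ds<\infty .
\]
A \emph{crossed-product norm} $\mu$ is a $C^*$-norm on $\cA$ between the reduced norm $r$ and the universal norm $u$, and $A\rtimes_\mu G$ denotes the completion. Besides the action of $A$, there are right actions of $G$ and $\cA$ on $X$, given by
\[
x\cdot t:=\Delta(t)^{-1/2}\gamma_t^{-1}(x)\quad\text{and}\quad x\cdot f:=\int_G(x\cdot f(t))\cdot t\,dt.
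\]
If the function $[x,y]$ of \eqref{form} belongs to $\cA$, then changes of variable give
\begin{equation}\label{ids}
[x,y]^*=[y,x]\quad\text{and}\quad[x,y\cdot m]=[x,y]m
\end{equation}
for $m$ in $A$, $G$ or $\cA$, viewed on the right-hand side as a multiplier of $\cA$.

\begin{definition}
A \emph{core} for $\gamma$ is a dense subspace $X_0$ of $X$ such that $s\mapsto\|\ip{x}{\gamma_s(y)}_A\|$ is integrable for all $x,y\in X_0$. Equivalently, as one sees by replacing $s$ with $s^{-1}$, we have $[X_0,X_0]\subset\cA$. The core is \emph{$\mu$-positive} if the matrix $([x_i,x_j])$ is positive in $M_n(A\rtimes_\mu G)$ for all $x_1,\dots,x_n\in X_0$. We write $E_\mu(X_0)$ for the closed ideal of $A\rtimes_\mu G$ generated by $[X_0,X_0]$. The core is \emph{saturated} if $E_r(X_0)=A\rtimes_rG$, and \emph{universally saturated} if $E_u(X_0)=A\rtimes G$.
\end{definition}

For $S\subset X$, let $S^\sharp$ be the smallest subspace which contains $S$ and is invariant under $A$, $G$ and $\cA$. By \eqref{ids}, if $X_0$ is a core then so is $X_0^\sharp$, and it is $\mu$-positive if $X_0$ is. In that case $X_0^\sharp$ completes to a Hilbert $(A\rtimes_\mu G)$-module $\overline{X_0}^{\,\mu}$, which is an imprimitivity bimodule between
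\[
D_\mu(X_0):=\cK(\overline{X_0}^{\,\mu})\quad\text{and}\quad E_\mu(X_0).
\]
A closed subspace of $\overline{X_0}^{\,\mu}$ which is invariant under $A$ and $G$ is a submodule. So if $X_0$ is invariant under $G$ and a dense subalgebra of $A$, as in \cite{hrw}, then $\overline{X_0}^{\,\mu}$ is the completion of $X_0$ itself.

We let $G$ act on $L^2(G,A)$ by $\lambda\otimes\alpha$, and represent $A\rtimes_rG$ faithfully and nondegenerately by the equivariant operators
\[
(\rho(f)\xi)(s)=\int_G\Delta(s^{-1}t)^{1/2}\alpha_s(f(s^{-1}t))\xi(t)\,dt.
\]
For $\xi\in C_c(G,A)$ and $x\in X$, put $\tilde\xi(t):=\Delta(t)^{-1/2}\alpha_t(\xi(t^{-1}))$ and, following \cite{mey},
\[
V_x\xi:=\int_G\gamma_t(x)\cdot\xi(t)\,dt=x\cdot\tilde\xi .
\]

\begin{prop}\label{reduced}
Let $X_0$ be a core, and let $x,y,z$ range over $X_0^\sharp$.
\begin{enumerate}
\item[(1)] $X_0$ is $r$-positive, and $x\otimes\xi\mapsto V_x\xi$ extends to a unitary $W$ of $\overline{X_0}^{\,r}\otimes_\rho L^2(G,A)$ onto $X$. Each $V_x$ extends to an equivariant adjointable operator, and $V_x^*V_y=\rho([x,y])$.
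\item[(2)] The map $k\mapsto W(k\otimes1)W^*$ embeds $D_r(X_0)$ in $M(B)^\beta$. The rank-one operators become $\theta_{x,y}:=V_xV_y^*$, and
\[
\theta_{x,y}z=x\cdot[y,z]=\int_G\beta_s({}_B\ip{x}{y})\cdot z\,ds.
\]
\item[(3)] With $B_0:=\spn{}_B\ip{X_0^\sharp}{X_0^\sharp}$, the action $\gamma$ is proper with respect to ${}_{B_0}(X_0^\sharp)_A$ in the sense of \cite[Definition~3.1]{hrw}, and its generalized fixed-point algebra is $D_r(X_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\xi,\eta\in C_c(G,A)$ we have
\[
\ip{V_x\xi}{V_y\eta}_A=\int_G\int_G\xi(s)^*\alpha_s(\ip{x}{\gamma_{s^{-1}t}(y)}_A)\eta(t)\,dt\,ds=\ip{\xi}{\rho([x,y])\eta}_A.
\]
Thus $X_0$ is $r$-positive and $W$ is isometric. An approximate identity gives a net $\xi_i$ with $V_x\xi_i\to x$ for every $x$, so $W$ is onto. The rest of (1) follows because $V_x\xi=W(x\otimes\xi)$. The map in (2) is injective because $\rho$ is, and the formula follows on applying $V_xV_y^*V_z=V_{x\cdot[y,z]}$ to $\xi_i$. Of the three conditions in \cite[Definition~3.1]{hrw}, the first says that $X_0^\sharp$ is a core, the second follows from ${}_B\ip{x}{y}\cdot\gamma_s(z)=x\cdot\ip{y}{\gamma_s(z)}_A$, and the third follows from (2).
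\end{proof}

Thus $\gamma$ is proper if and only if it has a core. We use $x\mapsto V_x$ to view $\overline{X_0}^{\,r}$ inside $\cL(L^2(G,A),X)$, so that it makes sense for two cores to have the same reduced completion; they then have the same $D_r$ and $E_r$. If $X_0$ is $\mu$-positive, then $X_0^\sharp$ embeds densely in both $X$ and $\overline{X_0}^{\,\mu}$, so (2) shows that $D_\mu(X_0)$ is a $C^*$-completion of the $*$-subalgebra $\spn\{\theta_{x,y}:x,y\in X_0^\sharp\}$ of $M(B)^\beta$.

The basic example is the core $C_c(G,A)$ in $X=L^2(G,A)$, for which
\begin{equation}\label{basic}
V_\xi=\rho(\tilde\xi)\quad\text{and}\quad[\xi,\rho(f)\eta]=\tilde\xi^*f\tilde\eta\quad\text{for }f\in\C1+C_c(G,A).
\end{equation}

\section{Proper actions and full crossed products}\label{full}

We first check that the obstruction in the introduction occurs whenever it can. For $A=\C$ and $\mu=u$, compare \cite[Theorem~1]{val}.

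\begin{prop}
If $\mu\neq r$, then $L^2(G,A)$ has a saturated core which is not $\mu$-positive.
\end{prop}

\begin{proof}
Choose $f\in C_c(G,A)$ with $\|f\|_r<1<\|f\|_\mu$. Then $h:=(1-\rho(f^*f))^{1/2}$ is an invertible multiplier of $\rho(A\rtimes_rG)$, and \eqref{basic} gives $V_{h\xi}=h\rho(\tilde\xi)$ and $[h\xi,h\eta]=\tilde\xi^*(1-f^*f)\tilde\eta$. So $hC_c(G,A)$ is a saturated core. If it were $\mu$-positive, we would have $f^*f\leq1$ in $M(A\rtimes_\mu G)$.
\end{proof}

In the rest of this section $C:=A\rtimes G$, and $\ran S$ is the closure of the range of an operator $S$. We need a standard lemma.

\begin{lemma}\label{ranges}
If $S$ is an adjointable operator between Hilbert modules, then $\ran SS^*=\ran S$, and $\ran S$ is isomorphic to $\ran S^*$.
\end{lemma}

\begin{proof}
The first assertion is \cite[Proposition~3.7]{lan}. It implies that $\ran|S|=\ran S^*S=\ran S^*$, and $Sv\mapsto|S|v$ preserves inner products.
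\end{proof}

We call a sequence $\bx=(x_n)$ in a core \emph{summable} if $\sum_{m,n}\|[x_m,x_n]\|_{\cA}<\infty$. Every sequence becomes summable when $x_n$ is multiplied by any scalar
\[
0<\epsilon_n\leq2^{-n}\big(1+\max_{m\leq n}\|[x_m,x_n]\|_{\cA}\big)^{-1}.
\]
For summable $\bx$, the matrix $T_\bx:=([x_m,x_n])$ is a self-adjoint compact operator on the Hilbert $C$-module $\ell^2(C)$, and we define
\[
Z(\bx):=\ran T_\bx .
\]
This is the closed submodule generated by the columns of $T_\bx$. Obtaining a positive form from the Gram operator of an indefinite one is a familiar device \cite{bog}. What matters here is that the new form can be realized by the formula \eqref{form} on the same bimodule $X$.

\begin{prop}\label{construct}
Let $\bx$ be a summable sequence in a core $X_0$ which generates the Hilbert module $\overline{X_0}^{\,r}$. Put
\[
d:=\sum_n\theta_{x_n,x_n}\in D_r(X_0)\subset M(B)^\beta\quad\text{and}\quad X_1:=d^{1/2}\bx^\sharp .
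\]
Then $X_1=X_1^\sharp$ is a $u$-positive core, $\overline{X_1}^{\,r}=\overline{X_0}^{\,r}$, and $\overline{X_1}^{\,u}\cong Z(\bx)$. The ideal $E_u(X_1)$ is generated by the entries of $T_\bx$.
\end{prop}

\begin{proof}
Write $F=\overline{X_0}^{\,r}$. Since $\sum_n\|[x_n,x_n]\|_r<\infty$, the series for $d$ converges in norm, and $S:(c_n)\mapsto\sum_nx_n\cdot c_n$ is a compact operator from $\ell^2(A\rtimes_rG)$ to $F$ with $SS^*=d$. By hypothesis $S$ has dense range, so by Lemma~\ref{ranges} both $d$ and $d^{1/2}$ have dense range in $F$. By Proposition~\ref{reduced}, $d^{1/2}$ then has dense range in $X$ too. The space $\bx^\sharp$ is dense in $F$ and contains $V_x\xi$ for $x\in\bx^\sharp$ and $\xi\in C_c(G,A)$, so it is dense in $X$. Thus $X_1$ is dense in $X$.

Let $y_n:=d^{1/2}x_n$. Since $d^{1/2}$ commutes with the actions of $A$, $G$ and $\cA$, we have $X_1=\{y_n\}^\sharp$. For each $s\in G$,
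\[
[y_m,y_n](s)=[x_m,dx_n](s)=\sum_k\big[x_m,x_k\cdot[x_k,x_n]\big](s)=\sum_k\big([x_m,x_k][x_k,x_n]\big)(s).
\]
The last series also converges absolutely in $\cA$. Hence $[y_m,y_n]$ belongs to $\cA$ and is the $(m,n)$ entry of $T_\bx^2$. In other words,
\[
[y_m,y_n]=\ip{t_m}{t_n}_C,
\]
where $t_n\in\ell^2(C)$ is the $n$th column of $T_\bx$. It now follows from \eqref{ids} that $X_1$ is a $u$-positive core, and that $y_n\mapsto t_n$ extends to an isomorphism of $\overline{X_1}^{\,u}$ onto $Z(\bx)$.

Since $V_{d^{1/2}x}=d^{1/2}V_x$, the reduced completion of $X_1$ is the closure of $d^{1/2}F$, which is $F$. Finally, $T_\bx$ is self-adjoint, so it vanishes modulo an ideal of $C$ if and only if $T_\bx^2$ does.
\end{proof}

Our next goal is to show that $Z(\bx)$ does not depend on $\bx$. For this the sequence has to generate $X_0$ in a sense which involves the universal norm.

\begin{definition}\label{gen}
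A sequence $\bx$ in a core $X_0$ is \emph{generating} if for each $x\in X_0$ there is a sequence $(v_k)$ in $\bx^\sharp$ such that
\[
\|[x-v_k,x-v_k]\|_u\to0\quad\text{and}\quad\|[z,x-v_k]\|_u\to0\ \text{ for all }z\in X_0.
\]
The core is \emph{countably generated} if it has a generating sequence.
\end{definition}

Every core of the form $\bx^\sharp$ is countably generated, as is every core with a separable metrizable vector topology for which $[\cdot,\cdot]$ is continuous into $C$. By the Cauchy--Schwarz inequality, a $u$-positive core is countably generated exactly when its completion is; this covers the separable weakly proper actions of \cite{be1,be2}.

\begin{prop}\label{unique}
Let $\bx$ and $\by$ be summable generating sequences for $X_0$.
\begin{enumerate}
\item[(1)] The sequence $\bx$ generates $\overline{X_0}^{\,r}$, and the entries of $T_\bx$ generate $E_u(X_0)$.
\item[(2)] If $X_0$ is $u$-positive, then $Z(\bx)\cong\overline{X_0}^{\,u}$.
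\item[(3)] $Z(\bx)\cong Z(\by)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first half of (1) follows from the first condition in Definition~\ref{gen}. By the second condition, the ideal generated by the $[x_m,x_n]$ contains $[x_m,x]$ for every $x\in X_0$. It therefore contains every $[z,x_n]$, and then, by the same condition, every $[z,x]$.

For (2), the operator $S:(c_n)\mapsto\sum_nx_n\cdot c_n$ from $\ell^2(C)$ to $\overline{X_0}^{\,u}$ has dense range, and $S^*S=T_\bx$. So Lemma~\ref{ranges} applies.

For (3), we first observe that for $S,T\in\cL(\ell^2(C))$ with $T=T^*$,
\begin{equation}\label{congr}
\ran TS=\ran T\ \Longrightarrow\ \ran S^*TS\cong\ran T.
\end{equation}
Indeed, the hypothesis gives $\ran S^*TS=\ran S^*T$, which is isomorphic to $\ran TS$ by Lemma~\ref{ranges}. Taking $S$ diagonal shows that multiplying the terms of $\bx$ by scalars in $(0,1]$ does not change $Z(\bx)$ up to isomorphism.

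Let $(w_m)=(x_1,y_1,x_2,y_2,\dots)$. For each $j$, choose sequences $(v_{jk})_k$ in $\bx^\sharp$ and $(v'_{jk})_k$ in $\by^\sharp$ which approximate $w_j$ as in Definition~\ref{gen}. The numbers
\[
M_{jm}:=\sup_k\big(\|[w_m,v_{jk}]\|_u+\|[w_m,v'_{jk}]\|_u\big)
\]
are finite. Choose $\epsilon_m\in(0,1]$ so that $\epsilon_mM_{jm}\leq2^{-m}$ whenever $j\leq m$, and so that $\bz:=(\epsilon_mw_m)$ is summable. Write $\Phi(v):=([z_m,v])_m$. By dominated convergence, $\Phi(v_{jk})\to\Phi(w_j)$ in $\ell^2(C)$ for each $j$.

Let $S$ be the isometry of $\ell^2(C)$ onto the odd coordinates. The odd columns of $T_\bz$ are positive multiples of the $\Phi(x_n)$, so \eqref{ids} shows that $\Phi(\bx^\sharp)\subset\ran T_\bz S$. Hence $\ran T_\bz S$ contains every $\Phi(w_j)$, and equals $\ran T_\bz$. Now $S^*T_\bz S$ is the matrix of a rescaling of $\bx$, so \eqref{congr} gives $Z(\bx)\cong Z(\bz)$. The even coordinates give $Z(\by)\cong Z(\bz)$ in the same way.
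\end{proof}

For a countably generated core we may therefore write $Z(X_0)$ for $Z(\bx)$. We can now state the main theorem.

\begin{thm}\label{main}
Suppose that the action $\gamma$ on ${}_BX_A$ is proper with core $X_0$, and that the generalized fixed-point algebra $D=D_r(X_0)$ is $\sigma$-unital. Then $\gamma$ is also proper, in the sense of \cite{hrw}, with respect to a pre-imprimitivity bimodule $X_1$ such that
\begin{enumerate}
\item[(1)] $\overline{X_1}^{\,r}=\overline{X_0}^{\,r}$, $D_r(X_1)=D$ and $E_r(X_1)=E_r(X_0)$;
\item[(2)] the form \eqref{form} on $X_1$ is positive in the full crossed product. Thus for every crossed-product norm $\mu$, the completion $\overline{X_1}^{\,\mu}$ is a Morita equivalence between a $C^*$-completion $D_\mu(X_1)$ of $\spn\{\theta_{x,y}:x,y\in X_1\}\subset M(B)^\beta$ and the ideal $E_\mu(X_1)$ of $A\rtimes_\mu G$.
\end{enumerate}
If $X_0$ is countably generated, then $D$ is automatically $\sigma$-unital, and we can also arrange that
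\begin{enumerate}
\item[(3)] $E_\mu(X_1)=E_\mu(X_0)$ for every $\mu$;
\item[(4)] $\overline{X_1}^{\,u}$ is isomorphic to the module $Z(X_0)$, which depends only on $X_0$, and is isomorphic to $\overline{X_0}^{\,u}$ when $X_0$ is $u$-positive.
\end{enumerate}
In particular, if $X_0$ is countably generated and universally saturated, then $A\rtimes G$ is Morita equivalent to $D_u(X_1)$.
\end{thm}

\begin{proof}
The algebra $D$ is $\sigma$-unital if and only if $\overline{X_0}^{\,r}$ is countably generated \cite[Proposition~6.7]{lan}. Since $X_0$ generates this module, some sequence in $X_0$ then does so, and we may rescale it to be summable. Now (1) and (2) follow from Propositions~\ref{construct} and~\ref{reduced}. If $X_0$ is countably generated, we use a summable generating sequence and apply Proposition~\ref{unique}.
\end{proof}

\begin{cor}\label{sigmaB}
If $B$ is $\sigma$-unital, and in particular if $X$ is separable, then every proper action on $X$ has a $u$-positive core.
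\end{cor}

\begin{proof}
Any core contains a sequence $\bx$ which generates $X_A$. Apply Theorem~\ref{main} to the core $\bx^\sharp$.
\end{proof}

\begin{remark}
The modules $\overline{X_1}^{\,\mu}$ are quotients of $\overline{X_1}^{\,u}$, so there are surjections $D_u(X_1)\to D_\mu(X_1)\to D$. The isomorphisms in Proposition~\ref{unique} involve choices, and we do not claim that $X_0\mapsto Z(X_0)$ is a functor.
\end{remark}

\section{Tensor-product decompositions}\label{decomp}

The Combes bimodule $X\rtimes G$ is a $(B\rtimes G)$--$(A\rtimes G)$ imprimitivity bimodule under which the kernels of the regular representations correspond \cite{com}, \cite[\S4]{hrw}. So a crossed-product norm $\mu$ for $A$ determines quotients $X\rtimes_\mu G$ and $B\rtimes_\mu G$, which are the usual ones when $\mu$ is $u$ or $r$. The next theorem applies to every proper action when $\mu=r$, and to the bimodule $X_1$ of Theorem~\ref{main} for every $\mu$. For $\mu=r$ and saturated $\gamma$ it is \cite[Theorem~4.1]{hrw}, whose use of the linking algebra we follow. See also \cite[\S7]{mey} for the reduced case and \cite[\S3]{be2} for weakly proper actions.

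\begin{thm}\label{thm-decomp}
Suppose that $\gamma$ is proper with respect to a $\mu$-positive pre-imprimitivity bimodule $X_1$. Then $B_1:=\spn{}_B\ip{X_1}{X_1}$ is a $\mu$-positive core for $\beta$, and there is an isomorphism
\[
\Omega:\overline{B_1}^{\,\mu}\otimes_{B\rtimes_\mu G}(X\rtimes_\mu G)\to\overline{X_1}^{\,\mu}
\]
such that
\[
\Omega(b\otimes f)=\int_G\gamma_t^{-1}(b\cdot f(t))\Delta(t)^{-1/2}\,dt\quad\text{for $b\in B_1$ and $f\in C_c(G,X)$.}
\]
The ideals $E_\mu(B_1)$ and $E_\mu(X_1)$ correspond under $X\rtimes_\mu G$, and $\Omega$ induces an isomorphism $D_\mu(B_1)\cong D_\mu(X_1)$. For $\mu=r$ this is an equality of subalgebras of $M(B)$.
\end{thm}

\begin{proof}
Let $L$ be the linking algebra of $X$ with the induced action. Then $L\rtimes G$ is the linking algebra of $X\rtimes G$ \cite[\S4]{hrw}, so the linking algebra of $X\rtimes_\mu G$ is a crossed product $L\rtimes_\mu G$. We compute there, using \eqref{form} and \eqref{ids} for the bimodule ${}_LL_L$. Thus ${}_B\ip{x}{v}=xv^*$, and the proposed value of $\Omega(b\otimes f)$ is $b\cdot f$.

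For $x,y,v,w\in X_1$ we have $[xv^*,yw^*]=v[x,y]w^*$, so $B_1$ is a $\mu$-positive core. It is an invariant subalgebra of $B$, and hence is dense in $\overline{B_1}^{\,\mu}$. For $f\in C_c(G,X)$ we have
\[
(xv^*)\cdot f=x\cdot(v^*f),\quad\text{where }v^*f=\ip{v}{f(\cdot)}_A\in C_c(G,A).
\]
So $\Omega$ takes values in $X_1^\sharp$, and it has dense range because the functions $v^*f$ span a dense subspace of $A\rtimes_\mu G$. It preserves inner products because $[b\cdot f,c\cdot g]=f^*[b,c]g$. Thus $\Omega$ extends to an isomorphism.

Since $X\rtimes_\mu G$ is an imprimitivity bimodule, it follows that the ideals correspond, and that $k\mapsto\Omega(k\otimes1)\Omega^*$ is an isomorphism of $D_\mu(B_1)$ onto $D_\mu(X_1)$. Let $b=xv^*$ and $c=yw^*$. For $z=\Omega(e\otimes f)$ and $z'=\Omega(e'\otimes f')$ we have
\[
\ip{e'\otimes f'}{(\theta_{b,c}e)\otimes f}=f'^*[e',b][c,e]f=[z',x]v^*w[y,z]=[z',\theta_{xv^*w,y}z].
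\]
So the isomorphism takes $\theta_{b,c}$ to $\theta_{xv^*w,y}$. By Proposition~\ref{reduced}(2), both are represented in $M(B)$ by the multiplier which takes $e\in B_1$ to $\int_G\beta_s(bc^*)e\,ds$.
\end{proof}

By \cite[Theorem~4.1(1)]{hrw}, $\beta$ is proper in Rieffel's sense with respect to $B_1$. So taking $X=A=B$ in Theorems~\ref{main} and~\ref{thm-decomp} gives a result in Rieffel's original setting.

\begin{cor}
Suppose that $\alpha$ is proper in the sense of \cite{rie}, with a $\sigma$-unital generalized fixed-point algebra. Then $\alpha$ is proper with respect to a dense subalgebra which has the same generalized fixed-point algebra, and on which Rieffel's inner product is positive in $A\rtimes G$.
\end{cor}

\begin{remark}\label{transfer}
In the other direction, if $B_0$ is a core for $\beta$, then $[bv,cw]=v^*[b,c]w$ shows that $\spn B_0X$ is a core for $\gamma$. It is $u$-positive if $B_0$ is, and universally saturated if $B_0$ is. So each counterexample $(X,\gamma)$ below also gives a counterexample $(B,\beta)$ among Rieffel's proper actions on $C^*$-algebras.
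\end{remark}

\section{Saturation}\label{sat}

We now ask whether the ideal $E_u(X_1)$ is all of $A\rtimes G$ when the action is saturated. The argument for (1) below is adapted from Archbold and Spielberg \cite{as}.

\begin{prop}
Every saturated core is universally saturated if either
\begin{enumerate}
\item[(1)] $G$ is discrete, and every nonempty closed invariant subset of $\hat A$ contains a point with amenable stabilizer; or
\item[(2)] $A$ is separable, $G$ is second countable, and every point of $\Prim A$ has amenable stabilizer.
\end{enumerate}
In these cases Theorem~\ref{main} gives a Morita equivalence with $A\rtimes G$ whenever $X_0$ is saturated.
\end{prop}

\begin{proof}
It suffices to show that a proper ideal $E$ of $A\rtimes G$ has proper image in $A\rtimes_rG$. In case (1), $A\cap E$ is a proper invariant ideal of $A$. Choose a pure state of $A/(A\cap E)$ whose representation $\pi$ has amenable stabilizer $H$, and extend it to a state $\psi$ of $(A\rtimes G)/E$. In the GNS representation $\sigma\rtimes U$ of $\psi$, with cyclic vector $\xi$, the subspaces $\overline{\sigma(A)\xi}$ and $U_s\overline{\sigma(A)\xi}$ carry the irreducible representations $\pi$ and $\pi\circ\alpha_s^{-1}$. They are therefore orthogonal for $s\notin H$. Thus for $f\in C_c(G,A)$,
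\[
|\psi(f)|=|\psi(f|_H)|\leq\|f|_H\|_{A\rtimes H}=\|f|_H\|_{A\rtimes_rH}\leq\|f\|_r,
\]
and $\psi$ gives a state of $A\rtimes_rG$ which vanishes on the image of $E$.

In case (2) we use the theorem of Gootman and Rosenberg \cite{gr} that, for any separable system, every primitive ideal of $A\rtimes G$ is contained in a primitive ideal induced from the stabilizer of a point of $\Prim A$. Representations induced from amenable subgroups factor through $A\rtimes_rG$, and the result follows.
\end{proof}

In general no choice of core will do.

\begin{thm}\label{amen}
A locally compact group $G$ is amenable if and only if every action of $G$ on an imprimitivity bimodule which has a saturated core also has a universally saturated core. When $G$ is not amenable, there is a counterexample with $A$ commutative.
\end{thm}

The example is a relative of the Tychonoff plank. We write $I^+=I\cup\{\infty\}$ for the one-point compactification of a discrete set $I$, and use the fact that a continuous map from $I^+$ to a metric space agrees with its value at $\infty$ outside a countable set.

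\begin{proof}
If $G$ is amenable then $u=r$, so suppose that it is not. The trivial representation is then not bounded by the reduced norm, so there is $f\in C_c(G)$ with $\|f\|_r<1=\int_Gf$. The operator $h:=1-\rho(f)$ on $\cH:=L^2(G)$ is invertible and commutes with $\lambda$.

\emph{The bimodule.} Fix a compact neighbourhood $U$ of $e$. Let $\Sigma$ be the set of nonempty norm-compact subsets of $L^2(U)\setminus\{0\}$, let $P$ be their topological disjoint union, and write $\zeta_p\in L^2(U)$ for the vector corresponding to $p\in P$. Choose discrete sets with $|J|>|I|>|\Sigma|$. Let $G$ act on
\[
Y_0:=I^+\times J\times G\times P
\]
by left translation in the third variable. For each $i\in I$, adjoin a fixed point $\infty_i$ which compactifies the clopen set $\{i\}\times J\times G\times P$, and call the compactification $Y_i$. We obtain a locally compact Hausdorff $G$-space $Y$, covered by the open invariant sets $Y_0$ and $Y_i$. The function
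\[
\eta:Y_0\to\cH,\qquad\eta(i,j,t,p):=\lambda_t(h^*)^{-1}\zeta_p,
\]
is continuous, equivariant and nowhere zero. Let $Y_\infty:=\{\infty\}\times J\times G\times P$ and
\[
X:=\{x\in C_0(Y,\cH):x(\omega)\in\C\eta(\omega)\text{ for all }\omega\in Y_\infty\},
\]
with $\gamma_s(x)(\omega)=\lambda_sx(s^{-1}\omega)$. This is a full equivariant Hilbert module over $A:=C_0(Y)$, and we take $B=\cK(X)$.

\emph{A saturated core.} Let $X_0$ be spanned by the functions
\begin{enumerate}
\item[(a)] $1_{Y_i}h\xi$, for $i\in I$ and $\xi\in C_c(G)$;
\item[(b)] $a\eta$, for $a\in C_c(Y_0)$;
\item[(c)] $(i,j,t,p)\mapsto a(i,j,t,p)\lambda_t(h^*)^{-1}\zeta$, for $a\in C_c(Y_0\setminus Y_\infty)$ and $\zeta\in C_c(G)$.
\end{enumerate}
By subtracting functions of types (a) and (b), we can make any $x\in X$ uniformly small on the closed sets $\{\infty_i:i\in I\}$ and $Y_\infty$. The functions of type (c) span a dense subspace of $C_0(Y_0\setminus Y_\infty,\cH)$, so $X_0$ is dense in $X$.

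We claim that $[x,y]$ has compact support for $x,y\in X_0$. This is clear when both have type (a), since $h\xi\in C_c(G)$, and when neither does, since $G$ acts properly on $Y_0$. If $x$ has type (a) and $y$ has type (b), then the nonzero values of $\ip{x}{\gamma_s(y)}_A$ have the form
\[
a(i,j,s^{-1}t,p)\ip{\xi}{\lambda_t\zeta_p}.
\]
Here both $t$ and $s^{-1}t$ are confined to compact sets, and hence so is $s$. Type (c) is treated in the same way. Thus $X_0$ is a core.

By \eqref{basic} and the invertibility of $h$, the inner products of functions of type (a) generate the ideals $C(Y_i)\rtimes_rG$. Those of type (b) are the inner products of the functions $a\|\eta\|$ in the usual core $C_c(Y_0)$ for the free and proper action on $Y_0$, and so they generate $C_0(Y_0)\rtimes_rG$. These ideals have dense sum, so $X_0$ is saturated.

\emph{No core is universally saturated.} Suppose that $X_1$ is a universally saturated core. For each $i$, the character $g\mapsto\int_Gg(s)(\infty_i)\,ds$ of $A\rtimes G$ does not vanish on $[X_1,X_1]$. By polarization there is $x_i\in X_1$ such that $v_i:=x_i(\infty_i)$ satisfies
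\begin{equation}\label{nonzero}
\int_G[v_i,v_i](s)\,ds\neq0.
\end{equation}
By continuity at $\infty_i$, the function $x_i$ is identically $v_i$ on $\{i\}\times\{j\}\times G\times P$ for all but countably many $j$. Since $|J|>|I|$, we can fix one $j$ for which this holds for every $i$.

For each $S\in\Sigma$, density gives $y_S\in X_1$ with no zero on the compact set $\{(\infty,j,e)\}\times S$. Thus $y_S(\infty,j,e,p)=a_S(p)(h^*)^{-1}\zeta_p$ for $p\in S$, with $|a_S|$ bounded away from zero. For all but countably many $i$, we have $y_S(i,j,e,p)=y_S(\infty,j,e,p)$ for all $p\in S$. Since $|I|>|\Sigma|$, we can fix one $i$ for which this holds for every $S$.

Put $w:=h^{-1}v_i$. For $p\in S$ and $s\in G$ we have
\[
\ip{x_i}{\gamma_s(y_S)}_A(i,j,s,p)=\ip{v_i}{\lambda_sy_S(i,j,e,p)}=a_S(p)\ip{w}{\lambda_s\zeta_p}.
\]
Since $[x_i,y_S]$ is integrable, we deduce that
\begin{equation}\label{NS}
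N(S):=\int_G\Delta(s)^{-1/2}\sup_{\zeta\in S}|\ip{w}{\lambda_s\zeta}|\,ds<\infty\quad\text{for all }S\in\Sigma.
\end{equation}

We claim that $\int_G\Delta(s)^{-1/2}\|w1_{sU}\|_2\,ds<\infty$. The norm $\|w1_{sU}\|_2$ is the supremum of $|\ip{w}{\lambda_s\zeta}|$ over the unit ball of $L^2(U)$. So if the claim fails, monotone convergence for directed families of continuous functions gives finite sets $F_n$ in the ball of radius $1/n$ with $N(F_n)\geq n$. Choose $\zeta_0\in L^2(U)$ of norm $2$. Then $S:=\{\zeta_0\}\cup\bigcup_n(\zeta_0+F_n)$ belongs to $\Sigma$ and $N(F_n)\leq2N(S)$ for all $n$, contradicting \eqref{NS}.

The claim and the Cauchy--Schwarz inequality give
\[
\int_G\int_U\Delta(s)^{-1/2}|w(st)|\,dt\,ds<\infty,
\]
so $\Delta^{-1/2}w$ is integrable by Tonelli's theorem. Equivalently, $\tilde w\in L^1(G)$. As in \eqref{basic} we have $V_w=\rho(\tilde w)$, and hence $V_{v_i}=hV_w=\rho(g)$ for $g:=\tilde w-f*\tilde w\in L^1(G)$. Thus $[v_i,v_i]=g^**g$. But $\int_Gg=0$, and this contradicts \eqref{nonzero}.
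\end{proof}

\section{Two actions of $\PSL_2(\R)$}\label{sl2}

In this section $G=\PSL_2(\R)$, realized as the M\"obius group of the unit disc. Let $K\cong\T$ be the subgroup of rotations, and $p_n\in M(C^*(G))$ the projection associated to its $n$th character. For $0\leq\re z\leq1$, let $G$ act on functions on the circle by
\[
(\pi_z(s)\xi)(w)=|(s^{-1})'(w)|^z\xi(s^{-1}w),
\]
and let $c^z_{mn}(s)$ be the $m$th Fourier coefficient of $\pi_z(s)w^n$. Since $|(s^{-1})'|$ has mean $1$, H\"older's inequality gives $|c^z_{mn}(s)|\leq1$. So for $f\in L^1(G)$ the functions
\[
\hat f_{mn}(z):=\int_Gf(s)c_{mn}^z(s)\,ds
\]
are continuous on the strip $0\leq\re z\leq1$ and holomorphic in its interior.

We use the following classical facts (see \cite{kna,lang}). The nontrivial irreducible unitary representations of $G$ fall into three families.
\begin{enumerate}
\item[(1)] The principal series consists of the $\pi_z$ with $\re z=\frac12$, acting on $L^2(\T)$.
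\item[(2)] The complementary series consists of the $\pi_z$ with $0<z<\frac12$, which are unitary for another inner product in which the $w^n$ are orthogonal.
\item[(3)] The discrete series consists of representations $\delta_k^+$ and their conjugates $\delta_k^-$, for $k\geq1$. The restriction of $\delta_k^\pm$ to $K$ is the sum of the characters $\pm n$ for $n\geq k$. For $k\geq2$ the $K$-finite coefficients are integrable. The two representations $\delta_1^\pm$ are given by $\pi_0$ on the holomorphic and the antiholomorphic functions modulo constants, with the Dirichlet norm.
\end{enumerate}
The irreducible representations of $C_r^*(G)$ are those in (1) and (3). For $\delta$ in the discrete series, the $\bar\delta$-isotypic subspace of $(\lambda,L^2(G))$ is $\cH_{\bar\delta}\otimes\cH_\delta$, and $\rho$ acts there as $1\otimes\delta$.

Our first example shows that the failure in Theorem~\ref{amen} also occurs for separable systems.

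\begin{thm}\label{separable}
Let $p=p_1+p_{-1}$, and let $\gamma$ be the natural representation of $G$ on
\[
\cH:=\rho(p)L^2(G)\oplus\bigoplus_{k\geq2}\big(\cH_{\delta_k^+}\oplus\cH_{\delta_k^-}\big),
\]
viewed as a $\cK(\cH)$--$\C$ imprimitivity bimodule. Then $\gamma$ has a saturated core. However, for every core $X_1$ the trivial representation vanishes on $E_u(X_1)$.
\end{thm}

\begin{proof}
The space $\rho(p)C_c(G)$ and the $K$-finite vectors in the other summands span a core $X_0$. Suppose that an irreducible representation $\pi$ of $C_r^*(G)$ vanishes on $[X_0,X_0]$. Since $[\rho(p)\xi,\rho(p)\eta]=\tilde\xi^*p\tilde\eta$, we have $\pi(p)=0$, so $\pi=\delta_k^\pm$ with $k\geq2$. But for a nonzero $K$-finite vector $x$ in $\cH_{\bar\pi}$ we have $\ip{\bar x}{\pi([x,x])\bar x}=\int_G|[x,x](s)|^2\,ds>0$. Thus $X_0$ is saturated.

Next we bound the commutant $\gamma(G)'$. The $\delta_k^\pm$ with $k\geq2$ are inequivalent and do not occur in $\rho(p)L^2(G)$, so $\gamma(G)'$ is the direct sum of $\ell^\infty$ and the weak closure of $\rho(pC^*(G)p)$. The irreducible representations of $pC^*(G)p$ have dimension at most $2$. By the Amitsur--Levitzki theorem, this property of a $C^*$-algebra is equivalent to the standard polynomial identity of degree $4$. That identity is multilinear, and so passes to weak closures. Hence every $C^*$-subalgebra of $\gamma(G)'$ has irreducible representations of dimension at most $2$.

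Now let $X_1$ be any core, let $x_1,\dots,x_4\in X_1$, and put $T=([x_i,x_j])\in M_4(L^1(G))$. If $\pi$ is in the principal series, then $\overline{X_1}^{\,r}\otimes_\pi\cH_\pi$ is zero or an irreducible module over $D_r(X_1)\subset\gamma(G)'$, and so has dimension at most $2$. The operator $\pi(T)$ factors through this space by way of $(\xi_i)\mapsto\sum_ix_i\otimes\xi_i$, and therefore has rank at most $2$. In other words, all $3\times3$ minors of the matrix
\[
M(z)_{(i,m),(j,n)}:=\widehat{[x_i,x_j]}_{mn}(z)
\]
vanish for $\re z=\frac12$. By analyticity and continuity they vanish at $z=0$.

The operators $\pi_0(s)$ preserve the constants, the holomorphic functions and the antiholomorphic functions. So $M(0)$ is block triangular for the partition $\{n=0\}$, $\{n>0\}$, $\{n<0\}$. Its diagonal blocks are the matrices of $T$ in the trivial representation and in the two representations $\delta_1^\pm$. If all three were nonzero, choosing a nonzero entry in each would give a nonzero triangular $3\times3$ minor. So at least one of them vanishes.

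For $\delta=\delta_1^\pm$ we have $\delta(p)\neq0$, so $\cH$ contains a copy of $\bar\delta$. Choose $x\in X_1$ not orthogonal to it. Since $x$ lies in the closure of the range of the intertwiner $V_x$, this intertwiner is nonzero on the $\bar\delta$-isotypic subspace of $L^2(G)$. As $V_x^*V_x=\rho([x,x])$, this says that $\delta([x,x])\neq0$. We can therefore choose $x_1$ and $x_2$ so that both $\delta_1^\pm(T)$ are nonzero. The trivial representation then vanishes on $T$, and $x_3,x_4$ are arbitrary.
\end{proof}

We do not know whether every second countable non-amenable group has a separable example. Our last result shows that the countability hypotheses in Theorem~\ref{main} and Corollary~\ref{sigmaB} cannot be omitted, even if we allow the fixed-point algebra to change.

\begin{thm}\label{nopositive}
There is a proper action of $\PSL_2(\R)$ on an imprimitivity bimodule which has no $u$-positive core.
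\end{thm}

\begin{proof}
Let $\cS:=p_0L^1(G)p_0$, which is commutative, and write $\hat\phi=\hat\phi_{00}$ for $\phi\in\cS$. For $0<z<\frac12$, the map $\phi\mapsto\hat\phi(z)$ is a character of $\cS$ and the restriction of a state of $C^*(G)$. A nonzero $\phi\in\cS$ is nonzero in $C_r^*(G)$ and vanishes in the discrete series, so $\hat\phi$ is not identically zero and has isolated zeros in $(0,\frac12)$.

Choose $g\in C_c(G)$ with $\|g\|_r<1<|\int_Gg|$, and put $f:=p_0g^*gp_0$. Then $\|f\|_r<1<\hat f(0)$, so $\hat f>1$ on some interval $(0,\epsilon)$ with $\epsilon<\frac12$. Let $\cH:=\rho(p_0)L^2(G)$, and define equivariant isometries of $\cH$ into $\cH\oplus\cH$ by
\[
U_0\xi=(\xi,0)\quad\text{and}\quad U_1\xi=\big(\rho(f)\xi,(1-\rho(f)^2)^{1/2}\xi\big).
\]
Their ranges span $\cH\oplus\cH$, and $U_0^*U_1=\rho(f)$.

Take discrete sets with $|I|=\aleph_1$ and $|J|=\aleph_2$, let $G$ act trivially on $Y:=(I^+\times J^+)\setminus\{(\infty,\infty)\}$, and put $A=C_0(Y)$. Let $X$ be the full Hilbert $A$-module of all $x\in C_0(Y,\cH\oplus\cH)$ such that
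\[
x(i,\infty)\in U_0\cH\ \text{ for $i\in I$}\quad\text{and}\quad x(\infty,j)\in U_1\cH\ \text{ for $j\in J$},
\]
with $G$ acting pointwise. Consider the functions $aU_0\xi$ and $bU_1\xi$, where $a\in C_c(I\times J^+)$, $b\in C_c(I^+\times J)$ and $\xi\in\rho(p_0)C_c(G)$. Their span is an $A$-submodule which is dense in every fibre, and hence is dense in $X$. On this span $[x,y]$ has compact support, so the action is proper.

Suppose that $X_1$ is a $u$-positive core; we may assume $X_1=X_1^\sharp$. For $x\in X_1$, $a\in A$ and $\phi\in\cS$, the element $x\cdot(\phi\otimes a)$ of $X_1$ is fixed by $K$. So by density there are $K$-fixed elements $x_i,y_j\in X_1$ with $x_i(i,\infty)\neq0$ and $y_j(\infty,j)\neq0$. For each $i$ we have $x_i(i,j)=x_i(i,\infty)$ for all but countably many $j$, so we can fix $j$ such that this holds for every $i$. We then fix $i$ such that $y_j(i,j)=y_j(\infty,j)$. Thus $x_i(i,j)=U_0v$ and $y_j(i,j)=U_1v'$ for nonzero $K$-fixed vectors $v,v'\in\cH$.

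Evaluating at $(i,j)$ shows that $\phi:=[v,v]$, $\phi':=[v',v']$ and $\psi:=[v,\rho(f)v']$ belong to $\cS$, and that
\begin{equation}\label{matrix}
\begin{pmatrix}\phi&\psi\\ \psi^*&\phi'\end{pmatrix}\geq0\quad\text{in }M_2(C^*(G)).
\end{equation}
The bounded operators $V_v$ and $V_{v'}$ belong to $\rho(p_0)\lambda(G)'\rho(p_0)$, which is the weak closure of $\rho(\cS)$ and hence is commutative. Therefore
\[
\rho(\psi^*\psi)=V_{v'}^*\rho(f)V_vV_v^*\rho(f)V_{v'}=\rho(f^2\phi\phi'),
\]
and $\psi^*\psi=f^2\phi\phi'$ in $\cS$. Choose $z\in(0,\epsilon)$ where neither $\hat\phi$ nor $\hat\phi'$ vanishes. By \eqref{matrix}, both values are positive, and
\[
0\leq\hat\phi(z)\hat\phi'(z)-|\hat\psi(z)|^2=\hat\phi(z)\hat\phi'(z)\big(1-\hat f(z)^2\big)<0.
\]
This contradiction completes the proof.
\end{proof}

\begin{remark}
The same $f$ shows that the core $X_1$ in Theorem~\ref{main} cannot in general be found by shrinking $X_0$. Take $X_0=(1-\rho(f))^{1/2}\rho(p_0)C_c(G)$ in $\rho(p_0)L^2(G)$. If $X_1\subset X_0^\sharp$ is a core, then $X_1^\sharp$ contains a nonzero $K$-fixed vector $x$, and $[x,x]=\phi^*(1-f)\phi$ for some nonzero $\phi\in\cS$. The transform of this function is negative at some point of $(0,\epsilon)$, so $X_1$ is not $u$-positive.
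\end{remark}

\end{document}
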